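\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\se}{\mathrm{sec}}
\newcommand{\ins}{\mathrm{ins}}
\journal{arXiv}

\begin{document}
\begin{frontmatter}

\title{On the Limits of the Windfall of Friendship:\\
Tight Bounds for Inoculation on Social Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article revisits the virus inoculation game in which each player
adds $F$ times the cost of its neighbors to its own. The main theorem of
Meier, Pignolet, Schmid and Wattenhofer asserts that the \emph{Windfall
of Friendship} $\Upsilon$, the cost of the worst selfish equilibrium
divided by the cost of the worst friendship equilibrium, is at least $1$.
We show that this fails for every $F>0$, and we replace it by the optimal
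bound. For $n$ players, inoculation cost $C$ and damage cost $L$, we
determine the smallest possible $\Upsilon$ exactly, for all $F$ and
$T=Cn/L$. It is asymptotic to $4/\sqrt{FT}$ as $FT$ grows. On connected
$n$-player networks the worst case has order $(1+Fn)^{-1/3}$, and there
\emph{every} friendship equilibrium can be this much worse than
\emph{every} selfish one. The inequality $\Upsilon\ge1$ does hold on
forests, on planar graphs for $F\le1/2$, and on all graphs if friends are
weighted by relative importance. We also settle the open existence
question. Pure friendship equilibria always exist on forests, a single
cycle can rule them out, and deciding existence is $\mathcal{NP}$-complete.
\end{abstract}

\begin{keyword}
Game Theory, Social Networks, Equilibria, Virus Propagation, Altruism
\end{keyword}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

The links of a social network carry both infections and concern for
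others. A user who installs anti-virus software protects her contacts,
and if they are her friends, this may be part of her reason for doing so.
Since selfish users ignore such benefits, one expects a network of friends
to do at least as well as a network of strangers.

Game theory can put this expectation to the test. Meier et
al.~\cite{ec08,meier} let the players of the inoculation game of Aspnes et
al.~\cite{aspnes} care about their neighbors, and they measured the effect
by the \emph{Windfall of Friendship} $\Upsilon$. Their central result
\cite[Theorem~4.2]{meier} states that
\begin{equation}\label{eq:claim}
1\le\Upsilon\le\mathit{PoA}
\end{equation}
on every instance, where $\mathit{PoA}$ is the Price of Anarchy.

The second inequality is correct, and it is attained on stars. In this
article we show that the first one is false, and we find what is true in
its place. The reason for the failure is that friendship can sustain
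\emph{redundant} protection. Several players may each stay inoculated in
order to keep the same group of friends apart. For each of them this is
worthwhile, but society pays for all of them and receives the benefit only
once.

\subsection{Our Contribution}

Our main result, Theorem~\ref{thm:main}, gives the exact minimum
$\lambda(F,T)$ of $\Upsilon$ over all networks, for every friendship factor
$F\in(0,1]$ and every $T=Cn/L>1$. As $T\to\infty$, uniformly in $F$,
\begin{equation}\label{eq:asym}
\lambda(F,T)=(1+o(1))\min\Big\{1,\ \frac{8}{1+\sqrt{1+4FT}}\Big\}.
\end{equation}
Asymptotically, then, the guarantee in~\eqref{eq:claim} survives up to
$FT=12$, and for large $FT$ it decays like $4/\sqrt{FT}$.

We next examine the role of the topology. On graphs of arboricity at most
$\alpha$, the optimal bound is $\Upsilon\ge\min\{1,1/(F\alpha)\}$. For
connected graphs we obtain bounds that match up to an absolute constant
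for all $F$, $T$ and $n$. In our connected examples all friendship
equilibria are bad, so \eqref{eq:claim} cannot be rescued by selecting a
better equilibrium. In the relative friendship model of~\cite{meier}, the
claim $\Upsilon\ge1$ is true. Its original proof has the same gap as that
of~\eqref{eq:claim}, and we supply a complete one.

All these bounds presuppose that a friendship equilibrium exists. Existence
on general graphs was left open in \cite[Section~8]{meier}. We prove it for
forests and disprove it for connected graphs with one cycle, in both models
and for every $F>0$. In the absolute model, deciding existence is
$\mathcal{NP}$-complete.

\subsection{Organization}

Section~\ref{sec:relwork} discusses earlier work, and
Section~\ref{sec:model} fixes the model. The exact bound is derived in
Section~\ref{sec:general}. Section~\ref{sec:special} treats sparse and
connected graphs, and Section~\ref{sec:relative} treats relative
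friendship. Existence and convergence are the subject of
Section~\ref{sec:existence}. Section~\ref{sec:conclusion} lists what
remains open.

\section{Related Work}\label{sec:relwork}

The inoculation game is due to Aspnes et al.~\cite{aspnes}, who
characterized its equilibria, showed that pure ones exist, and proved that
the Price of Anarchy can be linear in $n$. It has since been studied with
malicious players~\cite{evil} and under evolutionary
dynamics~\cite{evolution}. DiCicco et al.~\cite{dicicco} proved a tight
bound of order $\sqrt{n\Delta}$ on the Price of Anarchy for maximum degree
$\Delta$.

The work closest to ours is that of Meier et al.~\cite{ec08,meier}. Besides
stating~\eqref{eq:claim}, they analyze cliques and stars, show that
$\Upsilon$ need not be monotonic in $F$, and prove that best and worst
equilibria are hard to compute. We use their model and their best-response
criterion. We also keep their idea of comparing a friendship equilibrium
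with a selfish one obtained by dropping inoculations. The assertion that
friendship never hurts is repeated in later work, e.g.,
in~\cite{dicicco}, and we know of no earlier correction.

Chen et al.~\cite{chen} consider players who care about the cost of the
\emph{whole} society, and they show that Nash equilibria may then fail to
exist. In contrast, our players care only about their neighbors. Altruism
is also known to increase the worst-case Price of Anarchy in some other
games, such as congestion and cost-sharing games~\cite{robust}.

Our existence proof for forests borrows a tool from aggregative games. The
potential in Lemma~\ref{lem:agg} is a discrete form of the one used by Dubey
et al.~\cite{dubey}, and monotonicity statements of the kind proved there
are known from Acemoglu and Jensen~\cite{acemoglu}.

\section{Model}\label{sec:model}

We use the model of~\cite{meier}, with costs rescaled for convenience. As
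there, all strategies are pure.

\subsection{Virus Inoculation Game}

An instance $I$ consists of an undirected graph $G=(V,E)$ on $n$ players,
an inoculation cost $C$ and a damage cost $L$, where $L/n<C\le L$. Each
player is either \emph{secure} (inoculated) or \emph{insecure}. We identify
a strategy profile with its set $U$ of insecure players. The components of
$G[U]$ are the \emph{attack components}. A virus starts at a uniformly
random player and, if that player is insecure, infects its attack
component. Thus a secure player pays $C$, and a player in an attack
component of size $k$ pays $Lk/n$ in expectation.

We multiply all costs by $n/L$, which changes neither equilibria nor cost
ratios, and we define the \emph{threshold}
\[
T=Cn/L,\qquad 1<T\le n .
\]
The \emph{actual cost} of a player is now $T$ if it is secure, and the size
of its attack component otherwise. The \emph{social cost} is the sum of the
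actual costs. In a \emph{Nash equilibrium} (NE), no player can lower its
actual cost by switching. The Price of Anarchy $\mathit{PoA}(I)$ is the
social cost of the worst NE divided by the optimal social cost.

\subsection{Social Networks}

Let $F\in(0,1]$, and let $\Gamma(v)$ be the set of neighbors of $v$. The
\emph{perceived cost} of $v$ is its actual cost plus $F_v$ times the total
actual cost of $\Gamma(v)$. In the \emph{absolute} model, which is our
default, $F_v=F$. In the \emph{relative} model, $F_v=F/|\Gamma(v)|$ (and
$F_v=0$ if $v$ is isolated). A player is \emph{stable} if switching does not
lower its perceived cost. If all players are stable, the profile is a
\emph{friendship Nash equilibrium} (FNE; rFNE in the relative model).

\begin{defn}[Windfall of Friendship \cite{meier}]
For an instance $I$ that has an FNE, $\Upsilon(F,I)$ is the social cost of
the worst NE divided by the social cost of the worst FNE. In the relative
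model, FNE is replaced by rFNE.
\end{defn}

Fix a profile $U$ and a player $v$. Let $k_v$ be the size of the component
of $v$ in $G[U\cup\{v\}]$, and let $d_v=|\Gamma(v)\cap U|$. For
$j\in\Gamma(v)\cap U$, let $k_{j|v}$ be the size of the component of $j$ in
$G[U\setminus\{v\}]$. Put
\[
\Sigma_v=\sum_{j\in\Gamma(v)\cap U}(k_v-k_{j|v}),
\qquad h_v=k_v+F_v\Sigma_v .
\]
None of these quantities depends on the choice of $v$. The perceived cost
of $v$ when insecure, minus its perceived cost when secure, is $h_v-T$. This
gives the criterion of \cite[Lemmas~4.1 and~6.2]{meier}:
\begin{equation}\label{eq:stable}
\begin{aligned}
&\text{an insecure $v$ is stable iff } h_v\le T,\\
&\text{a secure $v$ is stable iff } h_v\ge T.
\end{aligned}
\end{equation}
Selfish players obey the same rule with $k_v$ in place of $h_v$. Since
$k_v\le h_v$, no player has actual cost above $T$ in any of these
equilibria. Moreover $\sum_j k_{j|v}\ge k_v-1$, with equality in forests.
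Hence
\begin{equation}\label{eq:degree}
\Sigma_v\le(d_v-1)k_v+1,\quad\text{with equality in forests.}
\end{equation}

\section{General Analysis}\label{sec:general}

We start with a counterexample that can be checked by hand.

\begin{thm}\label{thm:example}
There is an instance with $12$ players and $\Upsilon(1,I)\le12/13$.
\end{thm}
\begin{proof}
Take two disjoint copies of $K_{3,3}$ and $C=L$, so that $T=12$. Always
$k_v\le6<T$, so in the only NE everybody is insecure, at cost
$2\cdot36=72$. Now inoculate one side of each copy. Insecure players have
$h_v=1$, and secure players have $h_v=4+3\cdot3=13$. This is an FNE of cost
$2(3\cdot12+3)=78$.
\end{proof}

\begin{remark}
The proof of~\eqref{eq:claim} in~\cite{meier} starts from an FNE and lets
selfish players drop their protection one at a time. The first such step
does not lower the social cost, because the player was stable in the FNE.
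The proof asserts the same for the later steps, but by then the profile has
changed. In one copy of $K_{3,3}$ above, the successive costs are
$39,40,37,36$.
\end{remark}

We therefore compare the two ends of this process directly. Call a set of
players \emph{feasible} if it induces no component of size more than $T$.
Every inclusion-maximal feasible set is an NE (cf.~\cite{aspnes}), because
each player outside it has $k_v>T$.

Let $U$ be an FNE or rFNE. It is feasible, so we may fix a maximal feasible
set $W\supseteq U$. A \emph{block} is a component $K$ of $G[W]$ that is not
contained in $U$. It consists of $s\ge1$ players who are secure in $U$,
together with attack components of $U$ of sizes $x_1,\dots,x_r$. We write
\[
m=\sum_i x_i,\qquad Q=\sum_i x_i^2 .
\]
In the profile $U$, every $v\in K\setminus U$ has all its insecure
neighbors in $K$, and it satisfies $k_v\le m+1$. It has at least one such
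neighbor, since $h_v\ge T>1$. We obtain the following helper lemma.

\begin{lem}\label{lem:block}
Let $U$ be a worst FNE or a worst rFNE, and let $\rho\ge1$. If
$sT+Q\le\rho(s+m)^2$ for every block, then $\Upsilon(F,I)\ge1/\rho$.
Moreover, every block satisfies
\begin{equation}\label{eq:pattern}
s+m\le T\le m+1+F\big(m(m+1)-Q\big).
\end{equation}
\end{lem}
\begin{proof}
A block costs $sT+Q$ in $U$ and $(s+m)^2$ in $W$. Players outside the blocks
pay the same in both profiles. This proves the first claim.

The left inequality in~\eqref{eq:pattern} holds because $W$ is feasible.
For the right one, take $v\in K\setminus U$. It has at most $x_i$ neighbors
in the $i$th attack component, and each of them contributes at most
$m+1-x_i$ to $\Sigma_v$. So $T\le h_v\le m+1+F\sum_i x_i(m+1-x_i)$.
\end{proof}

\begin{defn}[Pattern]
A \emph{pattern} for $(F,T)$ is a tuple $(s;x_1,\dots,x_r)$ of positive
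integers that satisfies~\eqref{eq:pattern}. Its \emph{ratio} is
$(s+m)^2/(sT+Q)$. It is \emph{harmful} if its ratio is less than $1$.
\end{defn}

For given $(F,T)$ there are only finitely many patterns. It turns out that
they are the only obstruction to~\eqref{eq:claim}.

\begin{thm}\label{thm:main}
Let $0<F\le1$ and $T>1$. Let $\lambda=\lambda(F,T)$ be the minimum of $1$
and the ratios of all patterns for $(F,T)$. Every instance with threshold
$T$ that has an FNE satisfies
\[
\lambda(F,T)\le\Upsilon(F,I)\le\mathit{PoA}(I),
\]
and some such instance has $\Upsilon(F,I)=\lambda(F,T)$. If $\beta$ is the
positive root of $F\beta^2+\beta+1=T$, then
\begin{equation}\label{eq:closed}
\min\Big\{1,\frac{4\beta(T-1)}{T^2}\Big\}\le\lambda\le
\min\Big\{1,\frac{4\lceil\beta\rceil}{T+1}\Big\},
\end{equation}
with equality on the right whenever $\beta$ is an integer. Finally,
$\lambda\ge1/(1+\sqrt{FT})$.
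\end{thm}
\begin{proof}
Lemma~\ref{lem:block} gives $\Upsilon\ge\lambda$. No FNE is cheaper than the
optimum, so $\Upsilon\le\mathit{PoA}$.

\emph{Tightness.} If $\lambda=1$, take a graph without edges. Otherwise,
take a harmful pattern of ratio $\lambda$. From
$(s+m)^2<sT+Q\le sT+m^2$ we get
\begin{equation}\label{eq:harmful}
s+2m<T .
\end{equation}
Form disjoint cliques of sizes $x_1,\dots,x_r$, and add $s$ players who are
adjacent to all members of the cliques. Let $G$ consist of $\lceil T\rceil$
copies of this graph, and choose $C/L=T/n$. Each copy has $s+m<T$ players.
Hence in the only NE nobody inoculates, at cost $(s+m)^2$ per copy.

Now inoculate the $s$ added players of each copy. For them, $h_v$ equals the
right-hand side of~\eqref{eq:pattern}, so they are stable. A member of the
$i$th clique has $h_v=x_i+F(x_i-1)<2m<T$. This is an FNE of cost $sT+Q$ per
copy, and so $\Upsilon\le\lambda$.

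\emph{Lower Bounds on $\lambda$.} Consider a harmful pattern, and put
$k=s+m$. Since $Q\ge m$, \eqref{eq:pattern} gives $T\le m+1+Fm^2$, that is,
$m\ge\beta$. Since $F\le1$, it also gives $T+Q\le(m+1)^2$, which rules out
$s=1$. By~\eqref{eq:harmful},
\[
\beta\le m<T/2-1 .
\]
Let $D=mT-Q$, so that $sT+Q=kT-D$. Rearranging~\eqref{eq:pattern} yields
\[
D\ge g(m),\qquad\text{where } g(y)=(T-1-y)(y+1/F).
\]
The function $g$ is concave, with $g(\beta)=\beta(T-1)$ and
$g(T/2-1)\ge T^2/4$. Thus $D\ge\min\{\beta(T-1),T^2/4\}$. But the pattern is
harmful, so $D<k(T-k)\le T^2/4$. It follows that $D\ge\beta(T-1)$, and
\begin{equation}\label{eq:key}
sT+Q\le kT-\beta(T-1)\le\frac{k^2T^2}{4\beta(T-1)}
\end{equation}
by the inequality of arithmetic and geometric means. This proves the left
side of~\eqref{eq:closed}.

Suppose that $\beta$ is an integer, and let $T'=\max\{T,4\beta-1\}$. As
$k>\beta$, \eqref{eq:key} gives $sT+Q\le(k-\beta)T'+\beta$. Now
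\[
(T'+1)k^2-4\beta\big((k-\beta)T'+\beta\big)
=(k-2\beta)\big((T'+1)k-2\beta(T'-1)\big).
\]
Both roots of this quadratic in $k$ lie in $[2\beta-1,2\beta]$, so it is
nonnegative at integers. The ratio is therefore at least
$4\beta/(T'+1)=\min\{1,4\beta/(T+1)\}$.

For any $\beta$, the ratio is also at least $k^2/(kT)\ge(\beta+1)/T$. Since
$F\beta^2\le\beta\sqrt{FT}$, we have $T\le(\beta+1)(1+\sqrt{FT})$. This
proves the last claim of the theorem.

\emph{Upper Bound on $\lambda$.} Let $b=\lceil\beta\rceil$, and assume
$4b<T+1$, since otherwise there is nothing to prove. Then $2b<T$, so $s=b$
and $x_1=\dots=x_b=1$ form a pattern. Its graph is $K_{b,b}$, and its ratio
is $4b/(T+1)$.
\end{proof}

We have $\beta=2(T-1)/(1+\sqrt{1+4F(T-1)})\ge\sqrt T-1$. So the two sides
of~\eqref{eq:closed} agree as $T\to\infty$, and~\eqref{eq:asym} follows. In
particular, for every $F>0$ the Windfall of Friendship can be arbitrarily
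close to $0$.

\section{Windfall for Special Graphs}\label{sec:special}

The extremal networks of Theorem~\ref{thm:main} have dense components and
are disconnected. In this section we ask how much can be gained by
excluding either feature.

\subsection{Sparse Graphs}

The \emph{arboricity} of a graph is the least number of forests that cover
its edges. Only bipartite subgraphs will matter.

\begin{thm}\label{thm:sparse}
Let $\alpha\ge1$ be an integer. If $I$ has an FNE and every bipartite
subgraph of $G$ has arboricity at most $\alpha$, then
\[
\Upsilon(F,I)\ge\min\{1,1/(F\alpha)\}.
\]
This is best possible for all $F$ and $\alpha$.
\end{thm}
\begin{proof}
\emph{Lower Bound.} Let $K$ be a block, let $S=K\setminus U$, and fix
$v_0\in S$. Give an edge $vj$ with $v\in S$ and $j\in K\cap U$ the weight
$m+1-k_j\le m$, where $k_j$ refers to the profile $U$. If $w$ is the total
weight, then summing $T\le h_v$ over $S$ gives $sT\le s(m+1)+Fw$.

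Partition these edges into $\alpha$ forests. Root every tree, using $v_0$ as
the root whenever it belongs to the tree. Charge each edge to its endpoint
farther from the root. Each player is charged at most $\alpha$ edges, and
$v_0$ is charged none. Hence
\[
w\le\alpha\sum_{j\in K\cap U}(m+1-k_j)+\alpha(s-1)m=\alpha(m^2+sm-Q).
\]
With $\rho=\max\{1,F\alpha\}$ we obtain
\[
sT+Q\le s(m+1)+Q+\rho(m^2+sm-Q)\le\rho(m^2+2sm+s)\le\rho(s+m)^2,
\]
and Lemma~\ref{lem:block} applies.

\emph{Tightness.} If $F\alpha\le1$, take a graph without edges. Otherwise,
let $T=1+b+Fb^2$ with $b$ large. Consider the pattern with $s=\alpha$ and
$x_1=\dots=x_b=1$. Its ratio $(\alpha+b)^2/(\alpha T+b)$ tends to
$1/(F\alpha)$ as $b\to\infty$. The proof of Theorem~\ref{thm:main} realizes
it by copies of $K_{\alpha,b}$, which is a union of $\alpha$ stars.
\end{proof}

\begin{cor}\label{cor:planar}
On forests, $\Upsilon(F,I)\ge1$. On planar instances that have an FNE,
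$\Upsilon(F,I)\ge\min\{1,1/(2F)\}$, and this is best possible.
\end{cor}
\begin{proof}
Forests have an FNE by Theorem~\ref{thm:forest} below. By the theorem of
Nash-Williams~\cite{nw}, a graph has arboricity at most $2$ if each subgraph
on $k\ge2$ vertices has at most $2(k-1)$ edges. Bipartite planar graphs
satisfy this condition. For tightness, note that $K_{2,b}$ is planar.
\end{proof}

\subsection{Connected Graphs}

In $K_{b,b}$, the good selfish equilibrium is also an FNE. One might thus
hope that some FNE is always good. We refute this with two gadgets, which
will be used again in Section~\ref{sec:existence}. Condition
\eqref{eq:stable} involves only the graph, $F$ and $T$, so we apply it
freely to gadgets with fewer than $T$ players.

The first gadget connects a graph without changing its equilibria. Given a
graph $H$, a \emph{guard} is a new player $z$ who is adjacent to exactly one
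player in each component of $H$ and to $\ell\ge T$ new leaves.

\begin{lem}\label{lem:guard}
In any FNE or rFNE in which the guard $z$ is insecure, $k_z\ge T-2$. In the
absolute model, suppose that $FT>6$ and that all components of $H$ have size
at most $T/3$. Then the FNE of the guarded graph are exactly the FNE of $H$,
extended by making $z$ secure and its leaves insecure.
\end{lem}
\begin{proof}
If $z$ is insecure, then $k_z\le T$, so one of its leaves is secure. That
leaf is stable only if $k_z+1+F\ge T$. This proves the first claim.

Under the additional assumptions, an insecure $z$ would have an insecure
neighbor $j$, and $k_{j|z}\le T/3$. Then $h_z\ge T-2+F(2T/3-2)>T$, a
contradiction. So $z$ is secure, and its leaves have $h=1$ and are insecure.
In that situation $z$ is stable, since $h_z\ge\ell+1$, and it does not affect
$h_v$ for any $v$ in $H$.
\end{proof}

The second gadget, the \emph{switch} with parameters $(a,p,q)$, consists of
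two players $u,v$ and four disjoint parts:
\begin{itemize}
\item a path $P$ of $a$ players, all adjacent to $u$, the last one also
adjacent to $v$;
\item $p$ leaves attached to $v$;
\item the \emph{tail}, a path of $q$ players whose first player is adjacent
to $u$;
\item the \emph{reservoir}, a graph containing a path $R$ whose first player
is adjacent to $u$ and whose last player is adjacent to $v$.
\end{itemize}
There are no other edges. The \emph{frame} consists of $P$, $R$, the tail
and the $p$ leaves.

Suppose that the frame is insecure. Let $\mu$ be the size of the attack
component containing $R$ once $u$ and $v$ are deleted, and let
$N=a+\mu+p+q+2$. Counting gives the following values.
\begin{equation}\label{eq:table}
\begin{array}{l|l|l}
 & k & \Sigma\\ \hline
u,\text{ if $v$ is secure} & a+\mu+q+1 & a(\mu+q+1)+2a+\mu+q+2\\
u,\text{ if $v$ is insecure} & N & (a+1)(q+1)+N-q\\
v,\text{ if $u$ is secure} & a+\mu+p+1 & p(a+\mu+p)+a+\mu+2p+2\\
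v,\text{ if $u$ is insecure} & N & p(N-1)+2(p+1)
\end{array}
\end{equation}
Denote the four values of $h$ by $h_u^{\se},h_u^{\ins},h_v^{\se},h_v^{\ins}$,
in this order. The switch \emph{oscillates} if
\[
\max\{h_u^{\ins},h_v^{\se}\}<T<\min\{h_u^{\se},h_v^{\ins}\}.
\]
In that case $u$ strictly prefers to copy $v$, while $v$ strictly prefers to
differ from $u$. So the two are never both stable.

\begin{lem}\label{lem:switch}
Let $(a,p,q)=(3t,t,t)$ and $10.4Ft^2\le T\le10.6Ft^2$, where $Ft$ exceeds a
suitable absolute constant. Suppose that the frame is insecure. If
$5.75t\le\mu\le6t$, the switch oscillates. If $\mu=t$ and both $u$ and $v$
are insecure, then both are stable.
\end{lem}
\begin{proof}
For $\mu\le6t$, \eqref{eq:table} gives
\begin{align*}
h_u^{\se}&=3Ft(\mu+t)+O(t), & h_u^{\ins}&=3Ft^2+O(t),\\
h_v^{\se}&=Ft(\mu+4t)+O(t), & h_v^{\ins}&=Ft(\mu+5t)+O(t),
\end{align*}
with absolute implied constants. After division by $Ft^2$, the errors are
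$O(1/(Ft))$. In the first case, the main terms are at least $20.25$, exactly
$3$, at most $10$, and at least $10.75$, respectively. In the second case,
the main terms of $h_u^{\ins}$ and $h_v^{\ins}$ are $3$ and $6$.
\end{proof}

With these gadgets we can determine the worst case on connected graphs.

\begin{thm}\label{thm:connected}
Let $0<F\le1$ and $1<T\le n$, and put
\[
\varphi=\max\big\{(1+FT)^{-1/2},\ T/n\big\}.
\]
Every connected instance with these parameters that has an FNE satisfies
$\Upsilon(F,I)\ge\varphi/4$. Conversely, there is a connected instance with
these parameters that has an FNE and in which every NE costs at most
$c\varphi$ times as much as every FNE. Here $c$ is an absolute constant.
\end{thm}
\begin{proof}
\emph{Lower Bound.} Extend a connected set of $\lfloor T\rfloor$ players to
a maximal feasible set. This is an NE of cost at least
$\lfloor T\rfloor^2\ge T^2/4$, while every FNE costs at most $nT$. So
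$\Upsilon\ge T/(4n)$. The other term is covered by the bound
$1/(1+\sqrt{FT})$ of Theorem~\ref{thm:main}.

\emph{Construction.} Let $c_0$ be a large absolute constant. If $FT\le c_0$
or $n\le c_0T$, then $\varphi$ is bounded below, and $K_n$ will do. Indeed,
leaving $k$ players of $K_n$ insecure costs $nT-k(T-k)\ge3nT/4$, and every NE
costs at most $nT$. The largest $k\le n$ with $k+F(k-1)\le T$ gives an FNE.

Otherwise, let $t=\lfloor\sqrt{T/(10.5F)}\rfloor$, so that
Lemma~\ref{lem:switch} applies. Let $H$ be the switch with parameters
$(3t,t,t)$ and the following reservoir. It consists of a path $R$ of $t$
players, a set $A$ of $t$ players matched to those of $R$, and a set $B$ of
$4t$ players, each adjacent to all of $A$. Then $|H|=11t+2\le12t$. Since
$Ft$ is large, $4|H|<T$.

Take $r=\lfloor(n-1-\lceil T\rceil)/|H|\rfloor$ copies of $H$. Add a guard
$z$ who is adjacent to the last player of each tail and has
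$\ell=n-1-r|H|$ leaves. Then $T\le\ell\le2T$ and $r|H|\ge n/2$.

\emph{Friendship Equilibria.} By Lemma~\ref{lem:guard}, it suffices to study
$H$. Frame players have degree at most $3$. So they always have
$h\le4|H|<T$, and they are insecure in every FNE.

Making exactly the set $A$ secure gives an FNE. Players in $A$ have
$h\ge16Ft^2>T$, players in $B$ have $h=1$, and $u,v$ are stable because
$\mu=t$.

On the other hand, suppose that fewer than $t/4$ players of $A\cup B$ are
secure. Then some player of $A$ is insecure, so all insecure players of the
reservoir are connected to $R$. Hence $5.75t\le\mu\le6t$, and the switch
oscillates. Every FNE of the whole graph therefore costs at least
$rtT/4\ge nT/96$.

\emph{Selfish Equilibria.} Consider any NE. Let $X$ be the attack component
of $z$, with $X=\emptyset$ if $z$ is secure. Since $|H|<T$, every secure
player other than $z$ is adjacent to $X$. Call a copy of $H$ \emph{deep} if
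$X$ contains its whole tail. There are at most $T/t$ deep copies. Together,
$X\cup\{z\}$, the leaves of $z$ and the deep copies contain at most
$T+2T+12T$ players, each of whom pays at most $T$.

Any other copy meets $X$ only in a proper end segment of its tail. So it has
at most one secure player, and its insecure players outside $X$ pay at most
$|H|$ each. Since $T\le|H|^2$, the NE costs at most
\[
15T^2+r(T+|H|^2)\le15T^2+2n|H| .
\]
Dividing by $nT/96$ and using $|H|/T\le4/\sqrt{FT}$ gives $O(\varphi)$.
\end{proof}

\begin{cor}
For $n\ge2$, the infimum of $\Upsilon(F,I)$ over all connected $n$-player
instances that have an FNE is $\Theta((1+Fn)^{-1/3})$.
\end{cor}
\begin{proof}
Let $T_0=n(1+Fn)^{-1/3}\in(1,n]$. At $T=T_0$, both terms of $\varphi$ are
$\Theta((1+Fn)^{-1/3})$. One term decreases in $T$ and the other increases.
\end{proof}

\section{On Relative Equilibria}\label{sec:relative}

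Redundant protection relies on players whose friends jointly count for much
more than they do themselves. This cannot happen in the relative model. The
next theorem is stated as Theorem~6.3 in~\cite{meier}, where the proof uses
the step that fails in Theorem~\ref{thm:example}. Lemma~\ref{lem:block}
avoids that step.

\begin{thm}\label{thm:relative}
In the relative model, every instance that has an rFNE satisfies
$1\le\Upsilon(F,I)\le\mathit{PoA}(I)$.
\end{thm}
\begin{proof}
Let $v$ be a secure player of a block. Each term of $\Sigma_v$ is at most
$m$, and $F_vd_v\le1$. So $T\le h_v\le2m+1$, and
\[
sT+Q\le s(2m+1)+m^2\le(s+m)^2 .
\]
Apply Lemma~\ref{lem:block} with $\rho=1$. The upper bound again holds by
definition.
\end{proof}

\section{Existence and Convergence}\label{sec:existence}

It remains to ask whether the existence hypothesis in our bounds can be
dropped. On forests it can. The proof combines equilibria of subtrees by
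means of the following lemma (cf.~\cite{acemoglu,dubey}).

\begin{lem}\label{lem:agg}
Let $f_1,\dots,f_r:\mathbb N_0\to\mathbb N_0$ be nonincreasing and
eventually zero. For each $y\in\mathbb N_0$ one can choose
$m_1,\dots,m_r\in\mathbb N_0$ with
\[
m_i=f_i\Big(y+\sum_{j\ne i}m_j\Big)\quad\text{for all } i,
\]
in such a way that the total $M(y)=\sum_i m_i$ is nonincreasing in $y$.
\end{lem}
\begin{proof}
For $l\ge1$, let $\nu_i(l)$ be the number of $x\in\mathbb N_0$ with
$f_i(x)\ge l$. Choose integers $0\le m_i\le f_i(0)$ that minimize
\[
\Phi_y=y\sum_i m_i+\sum_{i<j}m_im_j
+\sum_i\sum_{l=1}^{m_i}\big(\tfrac12-\nu_i(l)\big).
\]
With $x=y+\sum_{j\ne i}m_j$, the part of $\Phi_y$ that depends on $m_i$ is
$\sum_{l=1}^{m_i}(x+\frac12-\nu_i(l))$. Its $l$th term is negative if
$l\le f_i(x)$ and positive otherwise. Hence $m_i=f_i(x)$.

Finally, compare the minimizers for $y$ and $y'$ under both $\Phi_y$ and
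$\Phi_{y'}$. Adding the two inequalities gives $(y'-y)(M(y')-M(y))\le0$.
\end{proof}

\begin{thm}\label{thm:forest}
Every instance on a forest has an FNE and an rFNE.
\end{thm}
\begin{proof}
By~\eqref{eq:degree}, in both models $h_v=\eta_v(k_v,d_v)$, where
\[
\eta_v(k,d)=k+F_v\big((d-1)k+1\big).
\]
For $d\ge1$, this is nondecreasing in both arguments. If $d_v=0$, then
$k_v=1$ and $h_v=1$, the least possible value. So $\eta_v$ is monotone on all
pairs that can occur.

Root each tree, and let $G_v$ be the subtree of $v$. The players outside
$G_v$ influence stability in $G_v$ only through the \emph{load} $x$ of $v$.
The load is $0$ if the parent of $v$ is secure or absent. Otherwise, it is
the number of players outside $G_v$ in the parent's attack component.

By induction from the leaves, we construct profiles $\sigma_v(x)$ on $G_v$,
for all $x\in\mathbb N_0$, with two properties. First, all players of $G_v$
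are stable under load $x$. Second, the number $f_v(x)$ of players of $G_v$ in
the attack component of $v$ is nonincreasing in $x$ and eventually zero. Here
$f_v(x)=0$ if $v$ is secure.

Let $1,\dots,r$ be the children of $v$, where possibly $r=0$. Put
\[
k^*(x)=x+1+\sum_i f_i(0),\qquad
d^*(x)=\min\{x,1\}+|\{i:f_i(0)>0\}| .
\]

\emph{Case (A): $\eta_v(k^*(x),d^*(x))>T$.} Make $v$ secure, and use
$\sigma_i(0)$ for each child $i$. Then $(k_v,d_v)=(k^*(x),d^*(x))$, so all
players are stable, and $f_v(x)=0$.

\emph{Case (B): $\eta_v(k^*(x),d^*(x))\le T$.} Make $v$ insecure. Take
$m_1,\dots,m_r$ from Lemma~\ref{lem:agg} with $y=x+1$, and use
$\sigma_i(x+1+\sum_{j\ne i}m_j)$ for child $i$. The subtree of child $i$ then
contributes exactly $m_i$ players to the attack component of $v$. So every
child receives the load for which its profile was chosen. Since
$m_i\le f_i(0)$, we have $k_v\le k^*(x)$ and $d_v\le d^*(x)$. Thus $v$ is
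stable as well, and $f_v(x)=1+M(x+1)$.

By monotonicity, Case~(B) applies on an initial segment of $\mathbb N_0$.
This segment is finite, because $\eta_v(k^*(x),d^*(x))>x$. So $f_v$ has the
required form. Using load $0$ at the roots gives an equilibrium.
\end{proof}

One additional edge is enough to destroy this property.

\begin{thm}\label{thm:none}
For every $F\in(0,1]$, and in each of the two models, there is a connected
instance with exactly one cycle that has no friendship equilibrium. In
particular, no best-response sequence on it converges.
\end{thm}
\begin{proof}
Fix an integer $M\ge50/F^2$. Take the switch with parameters $(1,3,M)$ whose
reservoir is just a path of $M$ players. It has $N=2M+6$ players and one
cycle. Let $T=N+3.5FM$ in the absolute model, and $T=N+1.1FM$ in the relative
model. Attach a guard $z$ with $\lceil T\rceil$ leaves to the last player of
the tail. Suppose that there is an equilibrium.

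If $z$ is insecure, then $k_z\ge T-2$ by Lemma~\ref{lem:guard}. So at least
$T-3-N\ge FM$ of its leaves are insecure. Since $F_z\ge F/(T+2)$ in both
models,
\[
h_z\ge T-2+F^2M\,\frac{T-3}{T+2}>T .
\]
Hence $z$ is secure.

Frame players have degree at most $2$. By~\eqref{eq:degree}, they have
$h\le N+F(2M+7)$ in the absolute model and $h\le N+F(M+3.5)$ in the relative
model. In both cases $h<T$, so the frame is insecure and $\mu=M$. Now
\eqref{eq:table} gives
\begin{align*}
h_u^{\se}&=N-4+F_u(4M+5), & h_u^{\ins}&=N+F_u(3M+8),\\
h_v^{\se}&=N-M-1+F_v(4M+21), & h_v^{\ins}&=N+F_v(6M+23).
\end{align*}
In the absolute model $F_u=F_v=F$, and in the relative model $F_u=F/3$ and
$F_v=F/5$. The four differences $h-T$ are therefore as follows.
\[
\begin{array}{l|l|l}
 & \text{absolute} & \text{relative}\\ \hline
h_u^{\se}-T & F(M/2+5)-4 & F(7M/30+5/3)-4\\
h_u^{\ins}-T & F(8-M/2) & F(8/3-M/10)\\
h_v^{\se}-T & F(M/2+21)-M-1 & F(21/5-3M/10)-M-1\\
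h_v^{\ins}-T & F(5M/2+23) & F(M/10+23/5)
\end{array}
\]
Since $M\ge FM\ge50$, the first and last rows are positive and the middle
rows are negative. So the switch oscillates, a contradiction.
\end{proof}

Finally, switches can serve as clause gadgets.

\begin{thm}
For every fixed rational $F\in(0,1]$, deciding whether a connected instance
with rational $C$ and $L$ has an FNE is $\mathcal{NP}$-complete.
\end{thm}
\begin{proof}
Condition~\eqref{eq:stable} can be checked in polynomial time. For hardness,
we reduce from \textsc{3-Sat}. Let the formula have $\kappa$ variables and
clauses in total. Put $t=\lceil c_0\kappa/F\rceil$ for a large integer
constant $c_0$, and put $T=10.5Ft^2$.

For each literal, create a player with $3t$ leaves, and join complementary
literals by an edge. For each clause, create a switch with parameters
$(3t,t,t)$ whose reservoir is a path of $6t$ players. Join its player $u$ to
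the literals of the clause. The resulting graph $H$ satisfies
$4|H|\le48\kappa t<T$. Add a guard with $\lceil T\rceil$ leaves, and set
$C/L=T/n$. By Lemma~\ref{lem:guard}, it suffices to consider $H$. All leaves
and frame players have degree at most $3$, so they always have
$h\le4|H|<T$.

Suppose that there is an FNE. Its leaves and frame players are insecure. A
literal whose complement is insecure has $h\ge F\cdot3t\cdot6t>T$. So
complementary literals are never both insecure. If all literals of a clause
were secure, its switch would oscillate by Lemma~\ref{lem:switch}. Hence
setting the insecure literals to true satisfies the formula.

Conversely, take a satisfying assignment. Make the false literals and all
players $u$ secure, and make everybody else insecure. A true literal has
$h=1+3t+9Ft^2<T$, and a false literal has $h\ge18Ft^2>T$. Each player $v$ has
$h_v=h_v^{\se}<T$ by Lemma~\ref{lem:switch}. Each player $u$ separates its
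$3t$ neighbors in $P$ from its tail and from the leaves of a true literal,
that is, from at least $4t$ players. So $h_u\ge12Ft^2>T$, and the profile is
an FNE.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Caring about friends does not always help in the inoculation game. It can
raise the cost of the worst equilibrium by a factor of $1/\lambda(F,T)$,
which is about $\sqrt{FT}/4$ for large $FT$, and by no more. It can also
leave the game without any pure equilibrium. Neither effect occurs on
forests. Weighting friends by relative importance prevents the first effect
but not the second.

Several questions remain. For connected graphs, our bounds leave the leading
constant undetermined. We do not know whether best responses always converge
on forests, or how hard it is to decide the existence of an rFNE. It would
also be interesting to bound the Windfall of Friendship for mixed
equilibria, which always exist.

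\end{document}
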